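\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}

\numberwithin{equation}{section}

\begin{document}

\title{A Free Aldous--Hoover Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all infinite arrays of non-commutative random variables, of any dimension, whose joint distribution is invariant under quantum permutations. They are built from a sequence of algebras that is free with amalgamation, together with operator-valued generalized circular elements. We obtain similar representations for the free bistochastic and free orthogonal quantum groups. For matrices, this settles the two cases left open by Curran and Speicher.
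\end{abstract}
\maketitle

\section{Introduction} \label{section:intro}

A distributional symmetry often forces a family of random variables to be built out of independent ones. For sequences, this is the content of the theorems of de Finetti (for permutations) and Freedman (for rotations). For arrays, it is the theorem of Aldous and Hoover \cite{Al, Ho}. If the law of an infinite random matrix is unchanged whenever one permutation is applied to both its rows and its columns, then its entries can be realized as
\begin{equation} \label{eqn:AH}
x_{ij} = f(\xi, \xi_i, \xi_j, \xi_{\{i,j\}}),
\end{equation}
where $f$ is measurable and the $\xi$'s are independent uniform variables. An array with $d$ indices requires one variable for each subset of its indices. Kallenberg found the corresponding theorem for rotations, in which $f$ is replaced by a Gaussian chaos expansion \cite{Ka95}. These results are presented in \cite{Ka}, and their role in the theory of graph limits is explained in \cite{DiJa}.

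In free probability, the symmetries come from Wang's quantum groups \cite{Wa95, Wa98}, and the case of sequences is well understood. K\"ostler and Speicher \cite{KoSp} proved that invariance under the quantum permutation groups $S_n^+$ characterizes the sequences that are free and identically distributed with amalgamation. Curran extended this to sequences of algebras \cite{Cu09} and treated the free orthogonal quantum groups $O_n^+$ \cite{Cu10}. The free hyperoctahedral and bistochastic quantum groups $H_n^+$ and $B_n^+$ were treated in \cite{BaCuSp}.

The study of matrices was begun by Curran and Speicher \cite{CuSp}. They characterized the $O^+$-invariant and the $H^+$-invariant families of infinite matrices by operator-valued $R$-cyclicity conditions. They also pointed out that the obvious translation of \eqref{eqn:AH} is wrong, since a matrix with free and identically distributed entries need not be invariant under quantum permutations. The structure of the $S^+$-invariant matrices, which is the free counterpart of the Aldous--Hoover problem, was left open, and so was that of the $B^+$-invariant matrices. To our knowledge both problems have remained open, and no structure theorem has been available for arrays with three or more indices.

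Our main result, Theorem \ref{thm:main}, solves these problems in every dimension, for arbitrary faithful normal states. For a matrix it says that $S^+$-invariance is equivalent to the existence of a realization
\begin{equation} \label{eqn:freeAH}
x_{ii} = \lambda_i(a), \qquad x_{ij} = f_{ij} + z_{ij} \quad (i \ne j).
\end{equation}
Here the $\lambda_i(A)$ are copies of a von Neumann algebra $A$ that are free over a subalgebra $B$. The term $f_{ij}$ is a fixed vector of $L^2(A) \otimes_B L^2(A)$ placed in the $i$-th and $j$-th copies. The $z_{ij}$ are operator-valued generalized circular elements, whose covariance maps the $j$-th copy into the $i$-th (Corollary \ref{cor:matrices}). Thus $B$, $\lambda_i(A)$ and $z_{ij}$ take over the roles of $\xi$, $\xi_i$ and $\xi_{\{i,j\}}$. In contrast with \eqref{eqn:AH}, the edge variables are forced to be free Gaussian and to enter linearly, although no rotation invariance is assumed. In higher dimensions there are Gaussian variables attached to ordered tuples of indices, and they are combined along non-crossing partitions. For $B^+$ and $O^+$ we obtain free versions of Kallenberg's chaos expansion. We also give an approximate theorem for finite arrays (Theorem \ref{thm:finite}).

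We use the Weingarten calculus of Banica and Collins \cite{BaCo}, as do Brannan and Kirkpatrick \cite{BrKi}. In the latter paper, the Gram matrix of the non-crossing pairings becomes diagonal in the large dimension limit. This identifies Haar integrals, without any trace, with the Wick sums of Shlyakhtenko's generalized circular elements \cite{Sh97}, and such Wick sums are shown to be invariant under the quantum group. Following them in not assuming a trace, we prove that invariance forces a Wick formula. As in the de Finetti theorems of \cite{Cu09, BaCuSp}, the limit of the Weingarten formula shows that an invariant moment function is determined by its values at non-crossing index patterns. Operator-valued Wick sums are also invariant, so it suffices to compare the two at such patterns, where a Wick sum has at most one term.

This comparison fails for the algebra generated by the array alone, because partial contractions such as that of $x_{ij}x_{jk}$ over $j$ need not vanish. To remove them we set aside infinitely many indices as a reference frame. That device is borrowed from the classical proofs of the Aldous--Hoover theorem (see \cite[Chapter 7]{Ka}).

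The paper is arranged as follows. Section \ref{section:prelim} fixes notation and records the limiting Weingarten formula. Section \ref{section:systems} introduces our models and states the main theorem. Section \ref{section:covariant} studies arrays that transform covariantly under the quantum group, and Section \ref{section:expansion} expands them in terms of generators. Section \ref{section:wick} computes the distribution of the generators and completes the proof. Section \ref{section:applications} deals with matrices and with finite arrays.

\section{Preliminaries} \label{section:prelim}

Our references are \cite{Sp} for operator-valued free probability and \cite{BaSp} for free quantum groups.

\subsection{Non-commutative probability spaces and arrays}

A \textit{W$^*$-probability space} $(M,\varphi)$ is a von Neumann algebra with a faithful normal state. We view $M$ as a subspace of $L^2(M,\varphi)$, with $\langle a|b\rangle = \varphi(a^*b)$. An \textit{expectation} will always mean a $\varphi$-preserving conditional expectation. By Takesaki's theorem \cite{Ta}, a von Neumann subalgebra is the range of an expectation if and only if it is invariant under the modular group $(\sigma_t)$. We will often use that two families with the same $*$-moments generate isomorphic W$^*$-probability spaces.

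\begin{notat}
Let $I = \{1,2,\ldots\}$ and $[n] = \{1,\ldots,n\}$.
\begin{enumerate}
\item Elements of $I$ are \textit{letters}, and elements $\bi = (i_1,\ldots,i_d)$ of $I^d$ are \textit{words}. We write $\bi\bj$ for concatenation and $\bi^\op$ for the reversed word. A word is \textit{injective} if its letters are distinct.
\item The \textit{kernel} $\ker \bi$ is the partition of $[d]$ that groups the positions with equal letters. For a partition $\pi$ of $[d]$, we put $\delta_\pi(\bi) = 1$ if $\pi \le \ker \bi$, and $\delta_\pi(\bi)=0$ otherwise. The number of blocks of $\pi$ is $|\pi|$.
\item An \textit{array of degree} $d \ge 0$ is a map $x: I^d \to M$. Products and adjoints of arrays are defined by
\[(xy)_{\bi\bj} = x_\bi y_\bj, \qquad (x^\dagger)_\bi = (x_{\bi^\op})^*.\]
\item A \textit{family} is a set of arrays, possibly of different degrees, that is closed under $\dagger$.
\end{enumerate}
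\end{notat}

\subsection{Free quantum groups and planar functions}

The algebra $C(O_n^+)$ is generated by the self-adjoint entries of a universal unitary matrix $u = [u_{ij}]$. For $B_n^+$ one also requires that each row and column sums to $1$. For $S_n^+$ one requires in addition that the entries are projections. Throughout, $G = (G_n)_{n \ge 4}$ denotes one of the three series $S^+$, $B^+$, $O^+$, and $h$ is the Haar state. We put $u_{\bj\bi} = u_{j_1i_1}\cdots u_{j_ki_k}$.

Let $D(k)$ be the set of non-crossing partitions of $[k]$ if $G = S^+$, the subset with blocks of size at most two if $G = B^+$, and the set $NC_2(k)$ of non-crossing pairings if $G = O^+$. By \cite{BaCo, BaSp}, the functions $\delta_\pi$, $\pi \in D(k)$, form a basis for the fixed vectors of $u^{\otimes k}$. The Weingarten formula reads
\begin{equation} \label{eqn:Wg}
h(u_{\bj\bi}) = \sum_{\pi,\sigma \in D(k)} \delta_\pi(\bj)\, W_n(\pi,\sigma)\, \delta_\sigma(\bi),
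\end{equation}
where $W_n$ is the inverse of the Gram matrix $[n^{|\pi \vee \sigma|}]_{\pi,\sigma \in D(k)}$.

\begin{defn}
A function $f: I^k \to \C$ is \textit{invariant} if
\begin{equation} \label{eqn:inv}
\sum_{\bj \in [n]^k} f(\bj) u_{\bj\bi} = f(\bi) 1 \qquad (n \ge 4, \ \bi \in [n]^k).
\end{equation}
A family $\mc X$ is \textit{$G$-invariant} if $\bi \mapsto \varphi(w_\bi)$ is invariant for every product $w$ of arrays from $\mc X$. A function from $I^k$ to a vector space is \textit{planar} if it has the form $\sum_{\pi \in D(k)} \delta_\pi(\cdot) c_\pi$.
\end{defn}

In degree two, $G$-invariance is the invariance under conjugation by $u$ studied in \cite{CuSp}. The following consequence of \eqref{eqn:Wg} is known (compare \cite{Cu09, BaCuSp}). For $G = O^+$ its proof rests on the asymptotic diagonality of $W_n$ used in \cite{BaCo, BrKi}.

\begin{prop} \label{prop:planar}
A function $f:I^k \to \C$ is invariant if and only if it is planar. In that case
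\begin{equation} \label{eqn:mobius}
f(\bi) = \sum_{\pi,\sigma \in D(k)} f(\pi)\, \mu(\pi,\sigma)\, \delta_\sigma(\bi),
\end{equation}
where $\mu$ is the M\"obius function of the poset $D(k)$ and $f(\pi)$ is the value of $f$ at any word with kernel $\pi$. In particular, a planar function is determined by its values at the words whose kernel lies in $D(k)$.
\end{prop}

\begin{proof}
Planar functions are invariant by the description of the fixed vectors. Conversely, let $f$ be invariant. Since $S_n \subset G_n$, the value $f(\bi)$ depends only on $\ker \bi$. Hence $n^{-|\pi|}\sum_{\bj \in [n]^k} \delta_\pi(\bj) f(\bj) \to f(\pi)$ as $n \to \infty$. We also have
\begin{equation} \label{eqn:gram}
n^{|\pi \vee \sigma| - |\sigma|} = 1_{\pi \le \sigma} + O(n^{-1}).
\end{equation}
Inverting this matrix gives $n^{|\pi|} W_n(\pi,\sigma) \to \mu(\pi,\sigma)$. Now apply $h$ to \eqref{eqn:inv}, insert \eqref{eqn:Wg}, and let $n \to \infty$.
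\end{proof}

\begin{rem} \label{rem:operations}
We will use three elementary facts.
\begin{enumerate}
\item By \eqref{eqn:mobius}, planarity passes to pointwise limits. For vector-valued functions it can be tested with any separating set of linear functionals.
\item Freeze some variables of a planar function at letters from a set $R$, and let the other variables range over letters outside $R$. The result is planar, because each $\delta_\pi$ becomes either $0$ or $\delta_{\pi'}$, where $\pi'$ is obtained from $\pi$ by deleting whole blocks.
\item For $G = S^+$, call a word \textit{admissible} if no two consecutive letters are equal. For $G = B^+, O^+$, call every word admissible. Let $\chi$ be the indicator function of the admissible words. Multiplying a planar function by $\chi$, evaluated on an interval of its variables, preserves planarity. Indeed, merging the blocks of two neighboring points creates no crossing.
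\end{enumerate}
\end{rem}

We write $D(e,d)$ for $D(e+d)$ drawn with $e$ upper and $d$ lower points, so that $\delta_p(\bj,\bi) = \delta_p(\bj^\op\bi)$. Call $p \in D(e,d)$ \textit{grounded} if each of its blocks contains a lower point. A grounded $p$ turns an array $x$ of degree $e$ into the array of degree $d$ given by
\[
(p\cdot x)_\bi = \sum_{\bj \in I^e} \delta_p(\bj,\bi)\, x_\bj .
\]
At most one term of this sum is non-zero. Compositions and tensor products of grounded partitions are again grounded.

\begin{defn}
A \textit{planar polynomial} in a set of arrays is a linear combination of arrays $p \cdot (g^1 \cdots g^m)$ of a common degree, where each $g^r$ belongs to the set and $p$ is grounded.
\end{defn}

Planar polynomials are closed under products and under the operations $p\,\cdot$.

\subsection{Operator-valued semicircular families}

Let $\mc N \subset M$ be a subalgebra with expectation $E_{\mc N}$. A self-adjoint subset of $M$ is \textit{semicircular over $\mc N$} if its elements $z_r$ satisfy the Wick formula
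\begin{equation} \label{eqn:wick}
E_{\mc N}(n_0 z_1 n_1 \cdots z_m n_m) = \sum_{\pi \in NC_2(m)} \eta_\pi(n_0,z_1,\ldots,z_m,n_m) \qquad (n_r \in \mc N).
\end{equation}
The term $\eta_\pi$ is computed by repeatedly choosing an innermost pair $\{r,s\}$ of $\pi$ and replacing the corresponding segment $z_r n z_s$ by the \textit{covariance} $E_{\mc N}(z_r n z_s)$. The individual $z_r$ need not be self-adjoint. Their real and imaginary parts form an $\mc N$-valued semicircular system in the sense of \cite{Sp, Sh99}.

\section{Free Aldous--Hoover systems} \label{section:systems}

We now describe the variables that replace the $\xi$'s in \eqref{eqn:AH}. Put $d_0 = 2$ if $G = S^+$, and $d_0 = 1$ if $G = B^+$ or $O^+$.

\begin{defn} \label{defn:base}
A \textit{base} in $(M,\varphi)$ is a subalgebra $\mc N$ with expectation, together with the following data.
\begin{enumerate}
\item For $G = S^+$, we are given a W$^*$-probability space $(A,\varphi)$, a subalgebra $B \subset A$ with expectation $E$, and a state-preserving identification of $\mc N$ with the free product over $B$ of copies $\lambda_i(A)$, $i \in I$, of $(A,E)$. We define $E_i : \mc N \to A$ by requiring $\lambda_i \circ E_i$ to be the expectation onto $\lambda_i(A)$. The \textit{base arrays} are the elements of $B$ (degree $0$) and the arrays $\lambda(a) = (\lambda_i(a))_{i \in I}$, $a \in A$ (degree $1$).
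\item For $G = B^+$ or $O^+$, we put $A = B = \mc N$ and let $\lambda_i$ and $E_i$ be the identity. The \textit{base arrays} are the elements of $B$ (degree $0$).
\end{enumerate}
\end{defn}

\begin{defn} \label{defn:system}
A \textit{free Aldous--Hoover system} for $G$ consists of a base $\mc N$ in $(M,\varphi)$ and a family $\mc Z$ of \textit{noise arrays}, all of degree at least $d_0$, with the following properties.
\begin{enumerate}
\item $M$ is generated by $\mc N$ and the entries of the noise arrays.
\item These entries are semicircular over $\mc N$.
\item There are normal linear maps $\eta_{z,z'}: A \to A$ such that, for $z \in \mc Z$ of degree $d$, $z' \in \mc Z$ and $n \in \mc N$,
\begin{equation} \label{eqn:cov}
E_{\mc N}(z_\bi\, n\, z'_\bj) = \chi(\bi)\, \delta_{\bj, \bi^\op}\; \lambda_{i_1}\big(\eta_{z,z'}(E_{i_d}(n))\big).
\end{equation}
\end{enumerate}
The \textit{generators} of the system are its base arrays and its noise arrays.
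\end{defn}

\begin{rem}
Let $A = B = \C$, and let the $z_\bi$ be free $(\alpha,\beta)$-generalized circular elements indexed by the admissible words of length $d \ge d_0$, with $z_\bi = 0$ at the other words. Then $\mc Z = \{z, z^\dagger\}$ is a system, with $\eta_{z^\dagger,z} = \alpha^2$ and $\eta_{z,z^\dagger} = \beta^2$.

More generally, the covariance can be prescribed. Suppose, for instance, that $\varphi$ is a trace on $A$, that the matrix of normal maps $[\eta_{z^\dagger,z'}]$ is completely positive, and that $\varphi(\eta_{z,z'}(a)a') = \varphi(a\,\eta_{z',z}(a'))$. The right side of \eqref{eqn:cov} inherits these properties, so the Fock space construction of \cite{Sh99} produces a tracial system with these data.
\end{rem}

\begin{thm} \label{thm:main}
Let $G$ be $S^+$, $B^+$ or $O^+$, and let $\mc X$ be a family of arrays of arbitrary degrees in a W$^*$-probability space. The following are equivalent.
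\begin{enumerate}
\item $\mc X$ is $G$-invariant.
\item There are a free Aldous--Hoover system for $G$ in some $(M,\varphi)$, and a family in $M$ with the same joint distribution as $\mc X$, each of whose arrays is an entrywise $L^2$-limit of planar polynomials in the generators.
\end{enumerate}
\end{thm}

The next lemma is needed for both implications. Fix a base, a set of symbols $z$ with degrees at least $d_0$, and linear maps $\eta_{z,z'}: A \to A$. For a formal product $w$ of base arrays and symbols, let $\Phi(w_\bi)$ be the number obtained by applying $\varphi$ to the right side of \eqref{eqn:wick}, with the right side of \eqref{eqn:cov} used as the covariance.

\begin{lem} \label{lem:wickplanar}
The function $\bi \mapsto \Phi(w_\bi)$ is planar.
\end{lem}

\begin{proof}
For $G = B^+$ or $O^+$, the term indexed by $\pi$ is either zero or a constant multiple of $\delta_{\hat\pi}(\bi)$. Here $\hat\pi$ is the non-crossing pairing obtained by replacing each pair of $\pi$ by nested pairs.

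Let $G = S^+$, and call an array \textit{elementary} if it is a planar polynomial in the base arrays. Since mixed $B$-valued free cumulants vanish,
\[
\varphi\big(\lambda_{i_1}(a^1)\cdots\lambda_{i_k}(a^k)\big) = \sum_{\pi \in D(k)} \delta_\pi(\bi)\, \varphi\big(\kappa_\pi(a^1,\ldots,a^k)\big).
\]
Hence $\bk \mapsto \varphi(n_\bk)$ is planar for every elementary array $n$. For $a \in A$ we have $\varphi(aE_j(n_\bk)) = \varphi(\lambda_j(a)n_\bk)$, which is planar in $j\bk$. By Remark \ref{rem:operations}(1),
\[
E_j(n_\bk) = \sum_\pi \delta_\pi(j\bk)\, a_\pi
\]
for some $a_\pi \in A$, with $\pi$ non-crossing. The array obtained by contracting $z_\bi n_\bk z'_\bj$ is therefore
\[
\bi\bk\bj \longmapsto \sum_\pi \chi(\bi)\, \delta_{\bj,\bi^\op}\, \delta_\pi(i_d\bk)\; \lambda_{i_1}(\eta_{z,z'}(a_\pi)).
\]
Each scalar coefficient here is a planar function of $\bi\bk\bj$. The first lower point of a non-crossing partition can always be joined to a single upper point without a crossing. So this array is elementary. By induction on the number of pairs, every term of the Wick sum is elementary, and the lemma follows.
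\end{proof}

\section{Covariant arrays} \label{section:covariant}

\subsection{The quantum group action}

Let $\mc X$ be a $G$-invariant family that generates $(M,\varphi)$, and put $L = L^2(M,\varphi)$. Extend the matrix $u$ of $G_n$ to $I \times I$ by the identity outside $[n]$. By Remark \ref{rem:operations}(2), a planar function satisfies \eqref{eqn:inv} for this extended matrix, for all $\bi \in I^k$ and with $\bj$ summed over $I^k$.

It follows that the arrays $\bi \mapsto \sum_\bj x_\bj \otimes u_{\bj\bi}$, $x \in \mc X$, have the same joint distribution under $\varphi \otimes h$ as $\mc X$ has under $\varphi$. They therefore define an action $\alpha_n : M \to M \,\overline{\otimes}\, L^\infty(G_n)$ with $(\varphi \otimes \iota)\alpha_n = \varphi(\cdot)1$. This action is implemented by the unitary representation $U_n$ of $G_n$ on $L$ given by $U_n(a \otimes b) = \alpha_n(a)(1 \otimes b)$.

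\begin{defn}
An array $\xi: I^d \to L$ is \textit{covariant} if $U_n(\xi_\bi \otimes 1) = \sum_\bj \xi_\bj \otimes u_{\bj\bi}$ for all $n$ and $\bi$. We write $\mc H_d$ for the space of covariant arrays of degree $d$, and $F_d \subset \mc H_d$ for the subspace of those with entries in $M$.
\end{defn}

\begin{prop} \label{prop:covariant}
The following hold.
\begin{enumerate}
\item If $\xi$ and $\zeta$ are covariant, then $\langle \xi_\bj | \zeta_\bi\rangle$ is a planar function of $\bj^\op\bi$. Conversely, $\zeta$ is covariant as soon as this holds whenever $\xi$ is a product of arrays from $\mc X$.
\item Covariance is preserved by the operations $p\,\cdot$ and by entrywise weak limits. Moreover $F_d^\dagger = F_d$, $F_dF_e \subset F_{d+e}$ and $F_d\mc H_e \subset \mc H_{d+e}$.
\item Let $L' \subset L$ be the closed span of the entries of some set of covariant arrays. Then the projection onto $L'$, applied entrywise, preserves covariance.
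\item The modular group, applied entrywise, preserves $F_d$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $U_n$ is unitary and commutes with right multiplication by $L^\infty(G_n)$,
\[
\langle \xi_\bj|\zeta_\bi\rangle 1 = \sum_{\bk,\bl} \langle \xi_\bk|\zeta_\bl\rangle\, u_{\bk\bj}^* u_{\bl\bi}.
\]
As $u_{\bk\bj}^* = u_{\bk^\op\bj^\op}$, this is the invariance of the function in question. Conversely, this identity for a product $\xi = w$ shows that $U_n(\zeta_\bi \otimes 1)$ and $\sum_\bl \zeta_\bl \otimes u_{\bl\bi}$ have the same inner product with each vector $U_n(w_\bj \otimes b)$. These vectors are total.

(2) The matrix $[\delta_p(\bj,\bi)]$ is an intertwiner, which gives the first claim. Weak limits are covered by (1). The remaining claims hold because $\alpha_n$ is a $*$-homomorphism.

(3) The subspace $L'$ is a subrepresentation of $U_n$, so its projection is an intertwiner.

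(4) Let $\omega$ be a normal state on $L^\infty(G_n)$. The operator $T_\omega = (\iota \otimes \omega)(U_n)$ acts on $M$ by the $*$-preserving map $(\iota \otimes \omega)\alpha_n$. Hence $T_\omega S \subset ST_\omega$, where $S$ is the Tomita operator. Since $G_n$ is of Kac type, $T_\omega^* = T_{\omega'}$, where the normal state $\omega'$ is the composition of $\omega$ with the antipode. Hence also $T_\omega S^* \subset S^*T_\omega$. So $T_\omega$ commutes with the modular operator $\Delta = S^*S$, and $\Delta^{it}$ intertwines $U_n$.
\end{proof}

By (1), a permutation of $I$ acts on the entries of any covariant array by permuting the letters. In particular $\|\xi_\bi\|_2$ depends only on $\ker \bi$. We give $\mc H_d$ the complete norm $\sup_\bi \|\xi_\bi\|_2$, for which convergence is the same as entrywise convergence.

\begin{proof}[Proof of Theorem \ref{thm:main}, $(2) \Rightarrow (1)$]
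The generators of the system form a $G$-invariant family, by \eqref{eqn:wick} and Lemma \ref{lem:wickplanar}. Apply the preceding discussion to this family. By Proposition \ref{prop:covariant}(2), the given arrays and all their products $w$ are covariant. By Proposition \ref{prop:covariant}(1), $\varphi(w_\bi) = \langle 1|w_\bi\rangle$ is planar.
\end{proof}

\subsection{Reference letters} \label{section:reference}

We turn to the converse, which occupies us until the end of Section \ref{section:wick}. Fix a $G$-invariant family. Using a bijection, we relabel its letters by $\Z$, and we let $M$ be the von Neumann algebra generated by all the entries. The moments depend only on kernels. Hence each permutation $\rho$ of $\Z$ induces a state-preserving automorphism $\beta_\rho$ of $M$, and the restriction of the family to the letters in $I$ has the original joint distribution.

Call the elements of $R = \Z \setminus I$ \textit{reference letters}. A \textit{slice} is an array obtained from one of the given arrays by freezing some of its indices (possibly none or all) at reference letters, and letting the others range over $I$. By Remark \ref{rem:operations}(2), the slices form a $G$-invariant family, and they generate $M$. From now on, covariance is understood with respect to this family.

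For a finite set $J \subset I$, let $M^J$ be the fixed point algebra of the finitely supported permutations of $I \setminus J$. By the mean ergodic theorem it has an expectation $E^J$, which extends to the projection of $L$ onto the space $L^J$ of fixed vectors. Let $\mc D^J \subset M^J$ be the unital $*$-algebra generated by the entries of the given arrays whose letters all lie in $R \cup J$.

\begin{lem} \label{lem:density}
$\mc D^J$ is dense in $L^J$.
\end{lem}

\begin{proof}
Let $\xi \in L^J$, and choose a polynomial $P$ in the given entries with $\|P - \xi\|_2 < \epsilon$. Let $K$ be the set of letters of $I \setminus J$ that occur in $P$. Applying a permutation of $I \setminus J$ that moves $K$ off itself, we get a polynomial $P'$ that involves no letter of $K$ and satisfies $\|P' - \xi\|_2 < \epsilon$. Let $\rho$ exchange $K$ with a set of reference letters not occurring in $P$. Then $\beta_\rho(P) \in \mc D^J$ and $\beta_\rho(P') = P'$. Hence $\|\beta_\rho(P) - P'\|_2 < 2\epsilon$, and $\|\beta_\rho(P) - \xi\|_2 < 3\epsilon$.
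\end{proof}

The next lemma says that superfluous letters can be absorbed into the reference frame. We write $\bk|J$ for the subword of $\bk$ formed by its letters from $J$.

\begin{lem} \label{lem:absorb}
Let $J$ and $K$ be disjoint finite subsets of $I$. There is a sequence of state-preserving automorphisms $\beta_n$ of $M$ with the following properties.
\begin{enumerate}
\item $\beta_n^{-1} \to \iota$ pointwise on $L^J$, and hence pointwise strongly on $M^J$.
\item If $y$ is covariant and $\bk$ has letters in $J \cup K$, then $\beta_n(y_\bk) = y'_{\bk|J}$ for a covariant array $y'$ depending on $n$. If $y$ has entries in $M$, then so does $y'$.
\item In the situation of (2), $\beta_n(y_\bk) \to E^J(y_\bk)$ weakly.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a permutation $\rho_n$ of $\Z$ that fixes $J \cup \{-n,\ldots,0\}$ pointwise and maps $I \setminus K$ onto $I$. It then maps $R \cup K$ onto $R$. Put $\beta_n = \beta_{\rho_n}$. Each element of $\mc D^J$ is fixed by $\beta_n$ for large $n$, so (1) follows from Lemma \ref{lem:density}.

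For (2), let $\bk[\bl]$ be the word obtained from $\bk$ by substituting $\bl$ for the subword $\bk|J$. Put
\[y'_\bl = \beta_n\big(y_{\bk[\rho_n^{-1}\bl]}\big),\]
so that $y'_{\bk|J} = \beta_n(y_\bk)$. If $w$ is a product of slices, then
\[
\langle w_\bj | y'_\bl\rangle = \big\langle \beta_n^{-1}(w_\bj) \,\big|\, y_{\bk[\rho_n^{-1}\bl]}\big\rangle .
\]
Now $\beta_n^{-1}(w_\bj)$ is an entry of another product of slices. Its indices consist of $\rho_n^{-1}\bj$ together with some indices frozen in $K$. So the right side is a planar function in which some variables are frozen in $K$, while the others, namely $\rho_n^{-1}\bj$ and $\rho_n^{-1}\bl$, range over $I \setminus K$. By Remark \ref{rem:operations}(2) and Proposition \ref{prop:covariant}(1), $y'$ is covariant.

Finally, $\beta_n(y_\bk) \in L^J$ by (2). For $\xi \in L^J$ we have $\langle \xi|\beta_n(y_\bk)\rangle = \langle \beta_n^{-1}\xi|y_\bk\rangle \to \langle \xi|y_\bk\rangle$ by (1). This gives (3).
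\end{proof}

Parts (2) and (3) show that, for every covariant array $y$,
\begin{equation} \label{eqn:square}
E^J(y_\bk) \in L^{J_0}, \quad \text{where $J_0$ is the set of letters of $J$ that occur in $\bk$.}
\end{equation}

\subsection{Primitive arrays}

Let $M_d$ be the von Neumann algebra generated by the entries of $F_0, \ldots, F_d$. By Proposition \ref{prop:covariant}(4) it has an expectation $Q_d$. By Proposition \ref{prop:covariant}(2) and (3), $Q_d$ preserves covariance. Define the spaces of \textit{primitive} arrays by
\[
Z_0 = F_0, \qquad Z_d = \{z \in F_d : Q_{d-1}(z_\bi) = 0 \text{ for all } \bi\} \quad (d \ge 1).
\]
They are closed under $\dagger$, under the modular group, and under bounded entrywise weak limits. Every $y \in F_d$ with $d \ge 1$ satisfies
\begin{equation} \label{eqn:split}
y - Q_{d-1}(y) \in Z_d .
\end{equation}
By induction, the entries of the primitive arrays generate $M$.

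For $G = S^+$, identifying two neighboring indices is an operation of the form $p\,\cdot$. So an entry of a covariant array at a non-admissible word is also an entry of a covariant array of lower degree. In particular, primitive arrays vanish at non-admissible words.

\begin{lem} \label{lem:vanish}
Let $z \in Z_d$ with $d \ge 1$. Let $b$ and $c$ be products of entries of arrays from $\bigcup_e F_e$, which we call the other factors. Then $\varphi(b z_\bk c) = 0$ in each of the following cases.
\begin{enumerate}
\item Some letter of $\bk$ occurs in none of the other factors.
\item In each of the other factors, fewer than $d$ positions carry letters that occur in $\bk$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $J$ be the set of letters of the other factors. Then $\varphi(bz_\bk c) = \varphi(bE^J(z_\bk)c)$. The word $\bk|J$ is shorter than $d$, so $E^J(z_\bk) \in M_{d-1}$ by Lemma \ref{lem:absorb}. Hence $\|E^J(z_\bk)\|_2^2 = \langle E^J(z_\bk)|z_\bk\rangle = 0$.

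(2) Apply Lemma \ref{lem:absorb} with $J$ the set of letters of $\bk$, and $K$ the set of the remaining letters of $b$ and $c$. Then $\beta_n(b)$ and $\beta_n(c)$ lie in $M_{d-1}$. Therefore
\[
\varphi(bz_\bk c) = \lim_n \varphi\big(b\,\beta_n^{-1}(z_\bk)\,c\big) = \lim_n \varphi\big(\beta_n(b)\, z_\bk\, \beta_n(c)\big) = 0. \qedhere
\]
\end{proof}

\section{Expansion of covariant arrays} \label{section:expansion}

In this section we show that every covariant array is a limit of planar polynomials in the primitive arrays.

\subsection{An orthogonal decomposition}

We begin with an analogue of Lieberman's decomposition of the tame representations of the infinite symmetric group \cite{Li}. Let $L_d$ be the closed span of the entries of $\mc H_0,\ldots,\mc H_d$, and put $L_{-1} = 0$. An array in $\mc H_d$ is \textit{pure} if its entries are orthogonal to $L_{d-1}$. Let $\mc K_d$ be the space of pure arrays of degree $d$. By Proposition \ref{prop:covariant}(3), their entries span a dense subspace of $L_d \ominus L_{d-1}$. Pure arrays vanish at non-admissible words, for the same reason as primitive ones.

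Let $D^\circ(d,e)$ be the set of grounded partitions in $D(d,e)$ whose upper points lie in distinct blocks. It is empty if $d > e$, and it contains only the identity partition if $d = e$.

\begin{lem} \label{lem:pure}
Let $\xi \in \mc K_d$ and $\zeta \in \mc H_e$, and put $f(\bj,\bi) = \langle \xi_\bj|\zeta_\bi\rangle$. Then $f$ vanishes at every pair of words whose kernel lies in $D(d,e) \setminus D^\circ(d,e)$. Moreover,
\begin{equation} \label{eqn:pure}
f(\bj,\bi) = \chi(\bj) \sum_{p \in D^\circ(d,e)} c_p\, \delta_p(\bj,\bi),
\end{equation}
where each $c_p$ is a fixed linear combination of values of $f$ with $\bj = (1,\ldots,d)$.
\end{lem}

\begin{proof}
Suppose that the kernel of $(\bj,\bi)$ lies in $D(d,e) \setminus D^\circ(d,e)$. We claim that either $\bj$ is not admissible, or some letter of $\bj$ does not occur in $\bi$. Indeed, if all letters of $\bj$ occur in $\bi$, then the kernel is grounded, so $j_r = j_s$ for some $r < s$. Since the kernel is non-crossing, we get $j_r = j_{r+1}$. The corresponding block has at least three points, so $G = S^+$ and $\bj$ is not admissible.

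In the first case $\xi_\bj = 0$. In the second, let $J$ be the set of letters of $\bi$. Then $E^J(\xi_\bj) \in L_{d-1}$ by Lemma \ref{lem:absorb}, so $E^J(\xi_\bj) = 0$ by purity. As $\zeta_\bi \in L^J$, we again get $f(\bj,\bi) = 0$.

In both cases the right side of \eqref{eqn:pure} also vanishes, whatever the $c_p$ are. By M\"obius inversion on the poset $D^\circ(d,e)$, we can choose the $c_p$ so that \eqref{eqn:pure} holds at the kernels in $D^\circ(d,e)$. Both sides are planar, so Proposition \ref{prop:planar} shows that they agree everywhere.
\end{proof}

Taking $e = d$, we see that $\mc K_d$ is a Hilbert space under $\langle \xi|\xi'\rangle = \langle \xi_{1\cdots d}|\xi'_{1\cdots d}\rangle$, and that
\begin{equation} \label{eqn:orth}
\langle \xi_\bj|\xi'_\bi\rangle = \chi(\bj)\,\delta_{\bj,\bi}\, \langle \xi|\xi'\rangle \qquad (\xi,\xi' \in \mc K_d).
\end{equation}

\begin{prop} \label{prop:decomp}
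Every $\zeta \in \mc H_e$ can be written as
\[
\zeta = \sum_{d=0}^{e} \ \sum_{p \in D^\circ(d,e)} p \cdot \zeta^p, \qquad \zeta^p \in \mc K_d .
\]
\end{prop}

\begin{proof}
For fixed $\zeta$, the coefficient $c_p$ in \eqref{eqn:pure} is a bounded conjugate-linear functional of $\xi \in \mc K_d$. Write it as $\langle \xi|\zeta^p\rangle$ with $\zeta^p \in \mc K_d$. By \eqref{eqn:pure} and \eqref{eqn:orth}, the $d$-th term of the displayed sum is the entrywise projection of $\zeta$ onto $L_d \ominus L_{d-1}$. The entries of $\zeta$ lie in $L_e$, so the terms add up to $\zeta$.
\end{proof}

\subsection{Density of planar polynomials}

Let $\mc V_d \subset \mc H_d$ be the closure of the planar polynomials of degree $d$ in the primitive arrays. The operations $p\,\cdot$ are continuous, so they preserve these spaces.

\begin{lem} \label{lem:product}
If $y \in F_d \cap \mc V_d$ and $v \in \mc V_e$, then $yv \in \mc V_{d+e}$.
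\end{lem}

\begin{proof}
A primitive array $g$ is the bounded entrywise strong limit of the primitive arrays
\[\sqrt{m/\pi}\int_{\mathbb R} e^{-mt^2}\sigma_t(g)\,dt \qquad (m \to \infty),\]
whose entries are analytic for the modular group. Left multiplication by $y$ is continuous, so we may assume that $v$ is a planar polynomial with analytic entries. Right multiplication by such an entry is bounded on $L$. It remains to approximate $y$ by planar polynomials.
\end{proof}

\begin{thm} \label{thm:expansion}
We have $\mc H_d = \mc V_d$ for every $d \ge 0$.
\end{thm}

\begin{proof}
We argue by induction on $d$. By Proposition \ref{prop:decomp} and the induction hypothesis, every array in $\mc H_d$ differs from its pure part by an element of $\mc V_d$. So it suffices to prove $\mc K_d \subset \mc V_d$. Let $\xi \in \mc K_d$ be orthogonal to the closed subspace $\mc K_d \cap \mc V_d$. This subspace contains the pure part of each element of $\mc V_d$. Hence, with $\bj = (1,\ldots,d)$,
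\begin{equation} \label{eqn:perp}
\langle \xi_\bj|v_\bj\rangle = 0 \qquad (v \in \mc V_d).
\end{equation}
We must show that $\xi = 0$.

Let $w$ be a product of arrays from $\bigcup_t F_t$, of total degree $e$. By Lemma \ref{lem:pure}, the entries of $\xi$ are orthogonal to those of $w$ as soon as $\langle \xi_\bj|w_\bi\rangle = 0$ for each word $\bi$ such that $(\bj,\bi)$ has kernel in $D^\circ(d,e)$. Fix such an $\bi$, and apply Lemma \ref{lem:absorb} with $J = [d]$ to each factor of $w_\bi$. We obtain
\[
\langle \xi_\bj|w_\bi\rangle = \lim_n \big\langle \xi_\bj \,\big|\, w^{(n)}_{\bi|J}\big\rangle,
\]
where $w^{(n)}$ is again a product of arrays from $\bigcup_t F_t$, and the degree of no factor has increased. Let $p$ be the kernel of $(\bi|J,\bj)$. It arises from the kernel of $(\bj,\bi)$ by reflecting and deleting whole blocks, so it belongs to $D$. It is also grounded. Thus
\begin{equation} \label{eqn:limit}
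\langle \xi_\bj|w_\bi\rangle = \lim_n \big\langle \xi_\bj \,\big|\, (p \cdot w^{(n)})_\bj\big\rangle, \qquad p \cdot w^{(n)} \in F_d .
\end{equation}

First let $d \ge 1$, and suppose that all factors of $w$ have degree less than $d$. Then $p \cdot w^{(n)} \in \mc V_d$, by the induction hypothesis and Lemma \ref{lem:product}. So \eqref{eqn:limit} vanishes by \eqref{eqn:perp}. This proves that the entries of $\xi$ are orthogonal to $M_{d-1}$.

Since $Z_d \subset \mc V_d$, it now follows from \eqref{eqn:split} and \eqref{eqn:perp} that $\langle \xi_\bj|y_\bj\rangle = 0$ for all $y \in F_d$. For $d = 0$ this holds directly, because $F_0 = Z_0$. So \eqref{eqn:limit} vanishes for every product $w$. The entries of $\xi$ are therefore orthogonal to $M$, and $\xi = 0$.
\end{proof}

\section{The distribution of the primitive arrays} \label{section:wick}

It remains to show that the primitive arrays are generators of a free Aldous--Hoover system. Put
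\[
\mc N = M_{d_0-1}, \qquad B = M^{\emptyset}, \qquad E = E^\emptyset, \qquad \mc Z = \bigcup_{d \ge d_0} Z_d .
\]
For $G = S^+$, put also $A = M^{\{1\}}$, and let $\lambda_i: A \to M^{\{i\}}$ be the isomorphism induced by the transposition of $1$ and $i$.

We will repeatedly use the following consequence of \eqref{eqn:square}. Consider a product of entries of arrays from $\bigcup_e F_e$, and a segment of consecutive factors in it.
\begin{itemize}
\item[($*$)] If the segment shares no letter with the rest of the product, it can be replaced by its image under $E$ without changing the value of $\varphi$. If it shares at most the letter $i$, it can be replaced by its image under $E^{\{i\}}$.
\end{itemize}
To see this, apply $E^J$, where $J$ consists of the letters outside the segment, together with $i$ in the second case.

\subsection{The base}

The freeness assertion below is a form of the de Finetti theorems of \cite{KoSp, Cu09}. We include the argument because we need it over this particular algebra $B$.

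\begin{lem} \label{lem:base}
These data form a base, and the set of base arrays is $\bigcup_{d < d_0} F_d$.
\end{lem}

\begin{proof}
We have $\mc D^\emptyset \subset F_0 \subset B$. Lemma \ref{lem:density} and Proposition \ref{prop:covariant}(2) then give $F_0 = B$. This settles the cases $G = B^+, O^+$.

Let $G = S^+$. An element of $\mc D^{\{1\}}$ is the entry at $1$ of an array in $F_1$, obtained from products of slices by identifying all their indices. By Lemma \ref{lem:density}, $\lambda(a) \in F_1$ for every $a \in A$. Conversely, $y = \lambda(y_1)$ for every $y \in F_1$. Thus $\mc N$ is generated by the algebras $\lambda_i(A)$.

Now compare $\varphi(\lambda_{i_1}(a^1)\cdots\lambda_{i_k}(a^k))$ with the same moment in the free product of copies of $(A,E)$ over $B$. Both are planar in $\bi$, so we may assume that $\ker \bi$ is non-crossing. Some block is then an interval. The corresponding factors multiply to an element $\lambda_i(a)$, and the letter $i$ occurs nowhere else. In $M$ this element can be replaced by $E(a)$, by $(*)$. The same is true in the free product. By induction on the number of blocks, the two moments agree.
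\end{proof}

\subsection{The Wick formula}

For $z,z' \in Z_d$ with $d \ge d_0$, define a normal map $\eta_{z,z'}: A \to A$ by
\[
\eta_{z,z'}(a) = \begin{cases} E^{\{1\}}\big(z_{1\cdots d}\, \lambda_d(a)\, z'_{d\cdots 1}\big) & G = S^+, \\ E\big(z_{1\cdots d}\, a\, z'_{d\cdots 1}\big) & G = B^+, O^+. \end{cases}
\]
Put $\eta_{z,z'} = 0$ if the degrees differ.

\begin{thm} \label{thm:wick}
The entries of the arrays in $\mc Z$ are semicircular over $\mc N$, with covariance \eqref{eqn:cov}.
\end{thm}

\begin{proof}
Let $w$ be a product of base arrays and arrays from $\mc Z$. We will show that
\begin{equation} \label{eqn:goal}
\varphi(w_\bi) = \Phi(w_\bi),
\end{equation}
with $\Phi$ as in Lemma \ref{lem:wickplanar}. This suffices. Indeed, both sides of \eqref{eqn:wick} are separately normal in the $n_r$, and since $n_0$ is arbitrary, that formula can be tested with $\varphi$.

The left side of \eqref{eqn:goal} is planar by covariance, and the right side is planar by Lemma \ref{lem:wickplanar}. By Proposition \ref{prop:planar}, we may assume that $\ker \bi$ belongs to $D$. This has the following consequence.
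\begin{itemize}
\item[($**$)] No three factors of $w_\bi$ have $d_0$ distinct letters in common.
\end{itemize}
For $G = B^+, O^+$, this holds because each letter occurs at most twice. For $G = S^+$, three factors that all contain the letters $i \ne j$ would produce a subword $ijij$ or $jiji$, which is a crossing.

We use induction on the number of noise factors, the case of none being trivial. Call two noise factors \textit{partners} if their words are the reverses of each other. A pairing contributes to $\Phi(w_\bi)$ only if all its pairs are partners.

\smallskip
\textit{Step 1: repeated letters.} If the word of some noise factor is not admissible, both sides of \eqref{eqn:goal} vanish. Suppose that such a word $\bk$ is admissible but has a repeated letter, say $k_r = k_s$ with $r < s$. Then some letter of $\bk$ occurs in no other factor. For $G = B^+, O^+$ this is true of $k_r$. For $G = S^+$ it is true of $k_{r+1}$, which differs from $k_r$ and is enclosed between two occurrences of $k_r$. So $\varphi(w_\bi) = 0$ by Lemma \ref{lem:vanish}(1). Also $\Phi(w_\bi) = 0$, since this factor has no partner.

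We may therefore assume that the words of all noise factors are injective. By $(**)$, each noise factor then has at most one partner.

\smallskip
\textit{Step 2: existence of partners.} Suppose that $\varphi(w_\bi) \ne 0$, and let $z_\bk$ be a noise factor of degree $d$. By Lemma \ref{lem:vanish}(2), some other factor has at least $d$ positions carrying letters of $\bk$. Base arrays have degree less than $d_0$, so this is a noise factor $z'_\bl$. As $\bl$ is injective, it contains every letter of $\bk$.

The same argument, applied to $z'_\bl$, gives a factor other than $z'_\bl$ that contains every letter of $\bl$. By $(**)$ this factor is $z_\bk$. So $\bk$ and $\bl$ have the same letters. Two distinct letters appearing in the same order in both words would form a crossing. Hence $\bl = \bk^\op$.

Consequently, if some noise factor has no partner, both sides of \eqref{eqn:goal} vanish.

\smallskip
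\textit{Step 3: contraction.} Assume that every noise factor has a partner. The resulting pairing $\pi$ is non-crossing. Indeed, given two different pairs, $(**)$ allows us to choose a letter from the first and a different letter from the second. If the pairs crossed, these letters would form a crossing in $\ker \bi$. So $\Phi(w_\bi)$ consists of the single term indexed by $\pi$.

Choose an innermost pair of $\pi$. It gives a segment $z_\bk\, n\, z'_{\bk^\op}$, where $\bk$ has length $d$ and $n$ is a product of entries of base arrays.

If $G = B^+$ or $O^+$, then $n \in B$ and the letters of $\bk$ occur nowhere else. By $(*)$ and permutation invariance, the segment can be replaced by $\eta_{z,z'}(n)$.

If $G = S^+$, then $n$ is enclosed between two occurrences of $k_d$, so it shares no other letter with the rest of the product. By $(*)$ it can be replaced by $\lambda_{k_d}(E_{k_d}(n))$. The whole segment begins and ends with $k_1$, so it likewise shares no other letter with the rest. By $(*)$ and permutation invariance, it can be replaced by
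\[
E^{\{k_1\}}\big(z_\bk\, \lambda_{k_d}(E_{k_d}(n))\, z'_{\bk^\op}\big) = \lambda_{k_1}\big(\eta_{z,z'}(E_{k_d}(n))\big).
\]

In each case we have performed exactly the contraction \eqref{eqn:cov}, without changing the value of $\varphi$. The value of $\Phi$ is unchanged as well, since its only term is computed by this same contraction. The new product has two fewer noise factors, and the kernel of its word still belongs to $D$. The induction hypothesis now gives \eqref{eqn:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, $(1) \Rightarrow (2)$]
The primitive arrays generate $M$. By Lemma \ref{lem:base} and Theorem \ref{thm:wick}, $\mc N$ and $\mc Z$ form a free Aldous--Hoover system, and every primitive array is one of its generators. The given arrays, restricted to the letters in $I$, have the original joint distribution. They are slices, hence covariant. By Theorem \ref{thm:expansion}, they are limits of planar polynomials in the generators.
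\end{proof}

\section{Matrices and finite arrays} \label{section:applications}

\subsection{Invariant families of matrices}

In degree two the planar polynomials can be listed, and Theorem \ref{thm:main} takes the form announced in \eqref{eqn:freeAH}. Given a base for $S^+$, we realize $L^2(A) \otimes_B L^2(A)$ as the separated completion of the algebraic tensor product $A \odot A$ under
\[\langle a \otimes a'|b \otimes b'\rangle = \varphi\big(a'^*E(a^*b)b'\big).\]
For $i \ne j$, freeness shows that $a \otimes a' \mapsto \lambda_i(a)\lambda_j(a')$ extends to an isometry $f \mapsto f_{ij}$ into $L^2(\mc N)$. We call $f$ \textit{bounded} if $f_{12} \in \mc N$.

\begin{cor} \label{cor:matrices}
A family of infinite matrices is $S^+$-invariant if and only if it has the same joint distribution as a family, within a free Aldous--Hoover system, in which every matrix has the form
\[
x_{ii} = \lambda_i(a), \qquad x_{ij} = f_{ij} + z_{ij} \quad (i \ne j).
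\]
Here $a \in A$, the vector $f \in L^2(A) \otimes_B L^2(A)$ is bounded, and $z$ is a noise array of degree two.
\end{cor}

\begin{proof}
Such a matrix is a limit of planar polynomials of the form
\[\delta_{ij}\lambda_i(a) + (1-\delta_{ij})\sum_r \lambda_i(a^r)\lambda_j(b^r) + z_{ij}.\]
So the family is invariant by Theorem \ref{thm:main}.

Conversely, use the system constructed above. The diagonal of $x$ belongs to $F_1$, so it equals $\lambda(a)$ for some $a \in A$. By \eqref{eqn:split}, $z = x - Q_1(x)$ is a noise array. Let $p \in D(e,2)$ be grounded, and let $g$ be a product of generators. Then $(p \cdot g)_{12}$ is either zero or an entry of $g$ at a word $1\cdots12\cdots2$. Noise arrays vanish at non-admissible words, so a non-zero entry of this kind has the form $\lambda_1(b)\lambda_2(b')$ or $\lambda_1(b)z'_{12}\lambda_2(b')$. The expectation $Q_1$ fixes the former and annihilates the latter. By Theorem \ref{thm:expansion}, $Q_1(x_{12}) = f_{12}$ for some $f$, which is necessarily bounded. Permuting the letters gives $Q_1(x_{ij}) = f_{ij}$ for all $i \ne j$.
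\end{proof}

\begin{rem}
The spaces $Z_d$ are $B$-bimodules. For $G = B^+$, Theorem \ref{thm:main} therefore says that the invariant families of matrices are those realized as entrywise $L^2$-limits of matrices
\[
b + \delta_{ij}b' + s_i + s'_j + \sum_r t^r_i v^r_j + z_{ij},
\]
where $b,b' \in B$, the arrays $s,s',t^r,v^r$ are noise of degree one, and $z$ is noise of degree two. For $G = O^+$ the terms $b$, $s_i$ and $s'_j$ are absent. This last case gives explicit realizations of the $O^+$-invariant families that are described by their cumulants in \cite{CuSp}.
\end{rem}

\subsection{Finite arrays}

A family indexed by the letters in $[n]$ is \textit{$S_n^+$-invariant} if its moment functions satisfy \eqref{eqn:inv} for this one value of $n$. Diaconis and Freedman \cite{DiFr} approximated finite exchangeable sequences by sampling with replacement. The next result does the same for quantum exchangeable arrays, with freely independent samples.

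\begin{thm} \label{thm:finite}
Let $n \ge 4$, and let $\mc X$ be an $S_n^+$-invariant family in $(M,\varphi)$. There is an infinite $S^+$-invariant family $\{\tilde x : x \in \mc X\}$, consisting of planar polynomials in the base arrays of a system without noise, with the following property. If $w$ is a product of arrays from $\mc X$ of total degree $k \le n$, and $\tilde w$ is the corresponding product of the $\tilde x$, then
\[
|\varphi(w_\bi) - \tilde\varphi(\tilde w_\bi)| \le \frac{C_k}{n} \max_{\bj \in [n]^k} |\varphi(w_\bj)| \qquad (\bi \in [n]^k),
\]
where $C_k$ depends only on $k$.
\end{thm}

\begin{proof}
Let $(P,\tau)$ be the free product of copies of $\C^n$, indexed by $I$, with their uniform traces. Let $q^i_1,\ldots,q^i_n$ be the minimal projections of the $i$-th copy. Then $M \,\overline{\otimes}\, P$, with the state $\tilde\varphi = \varphi \otimes \tau$, is a base with $B = M$ and $A = M \otimes \C^n$. For $x \in \mc X$ of degree $d$, put
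\[
\tilde x_\bi = \sum_{\bj \in [n]^d} x_\bj \otimes q^{i_1}_{j_1}\cdots q^{i_d}_{j_d}.
\]
These arrays are planar polynomials in the base arrays, and the construction commutes with products and with $\dagger$. By Theorem \ref{thm:main}, they form an $S^+$-invariant family.

Write $\varphi(w_\bj) = \sum_{\pi \in D(k)} c_\pi\delta_\pi(\bj)$. Since $k \le n$, every $\pi$ is the kernel of a word in $[n]^k$. M\"obius inversion then bounds $|c_\pi|$ by $\max_\bj |\varphi(w_\bj)|$ times a constant depending only on $k$. The free moment-cumulant formulas give
\[
\tau\big(q^{i_1}_{j_1}\cdots q^{i_k}_{j_k}\big) = \sum_{\rho,\sigma \in D(k)} \delta_\rho(\bj)\, n^{-|\rho|}\, \mu(\rho,\sigma)\, \delta_\sigma(\bi).
\]
Summing over $\bj$, we obtain
\[
\tilde\varphi(\tilde w_\bi) = \sum_{\pi,\rho,\sigma \in D(k)} c_\pi\, n^{|\pi\vee\rho| - |\rho|}\, \mu(\rho,\sigma)\, \delta_\sigma(\bi).
\]
By \eqref{eqn:gram}, replacing $n^{|\pi\vee\rho|-|\rho|}$ by $1_{\pi \le \rho}$ causes an error of the stated size. After this replacement the sum equals $\sum_\pi c_\pi\delta_\pi(\bi) = \varphi(w_\bi)$.
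\end{proof}

\begin{rem}
Apply Theorem \ref{thm:finite} to the restrictions of an infinite invariant family. It shows that every such family is a limit, in the sense of moments, of families without noise. This parallels the approximation of an arbitrary graph limit by finite graphs.
\end{rem}

\end{document}
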